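\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\law}{\mathcal L}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lra}{\leftrightarrow}

\title{Mixing time under rare monotone censoring:\\ percolation crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
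\maketitle

\begin{abstract}
We prove that bond percolation conditioned on a crossing mixes in
polynomial time under single edge updates, however unlikely the
crossing is. More precisely, on a cylinder with $n$ edges over any
connected vertex-transitive graph, and for every $p\in(0,1)$,
$$
 \tmix(P)\le\Bigl(\frac{n}{\min\{p,1-p\}}\Bigr)^{C},
$$
where $C$ is an absolute constant. Earlier bounds for monotone
censoring grow at least as the reciprocal of the crossing probability,
which can be exponentially small. We also prove polynomial mixing in
boxes of $\Z^d$ for every $d\ge2$ and every fixed $p$. For a box of
side $L$ with periodic lateral boundary, we show that the relaxation
time is $nL^3$ up to logarithmic factors throughout the subcritical
phase. The proofs use an exploration process to translate a
configuration edge by edge, preserving its law and keeping it within
a bounded distance of the crossing event.
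\end{abstract}

\medskip
\noindent\textbf{Keywords.}
Mixing times; monotone censoring; dynamical percolation; rare events.

\medskip
\noindent\textbf{2020 MSC.}
Primary 60J10; Secondary 60K35, 82C43.

\section{Main results and setup}\label{sec:setup}

The random walk on $\{0,1\}^n$, censored to an increasing set of
density $a$, mixes in time polynomial in $n$ and $1/a$. Such a bound
is of little use when $a$ is exponentially small, and this is where
rejection sampling fails and a Markov chain is needed. We show that
for percolation crossings, the example that motivated the subject,
the dependence on $a$ can be removed.

Let $H$ be a finite connected graph with at least two vertices, and
consider the Cartesian product graph $\Z\times H$. The \emph{level}
of a vertex $x$ is its first coordinate $x_1$. \emph{Layer} $j$
consists of the edges between levels $j-1$ and $j$ and the edges
inside level $j$. The \emph{slab} $[i,j]$ is the graph formed by
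layers $i+1,\ldots,j$, and a \emph{crossing} of it is an open path in
it from level $i$ to level $j$. Fix $L\ge2$, let $E$ be the edge set
of $[0,L]$, and put $n=|E|$. Let $\mu$ be bond percolation with
parameter $p\in(0,1)$, and write
\[
 A=\{\omega\in\{0,1\}^E:[0,L]\text{ has a crossing}\},\qquad
 a=\mu(A),\qquad q=\min\{p,1-p\}.
\]

The censored walk $P$ picks an edge of $E$ uniformly, resamples it
with parameter $p$, and rejects the update if no crossing remains.
This is the heat bath chain for $\pi=\mu(\,\cdot\mid A)$, so it is
reversible and has nonnegative spectrum. Let $\trel(P)$ be its inverse
spectral gap, and let $\tmix(P)$ be its total variation mixing time
from the worst initial state, with threshold $1/4$. Since
$\min\pi\ge q^n$, we have \cite[Section~12.2]{LP}
\begin{equation}\label{eq:rel-mix}
 (\trel(P)-1)\log2\le\tmix(P)\le
 \bigl\lceil\trel(P)\log(4q^{-n})\bigr\rceil .
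\end{equation}

Ding and Mossel~\cite{DM} introduced monotone censoring in order to
study critical planar percolation conditioned on a crossing. For
$p=1/2$ and an arbitrary increasing set, they proved the mixing bound
$O(n^3a^{-2})$. Fei and Ferreira Pinto Jr.~\cite{FFP} bounded the
relaxation time by $O(n/a)$. Chen~\cite{Chen} proved the conjectured
$O(n\log n)$ mixing bound at fixed density, and the appendix by Peres
to that paper gives $O(a^{-1}\log(e/a)\,n\log n)$. A power of $1/a$
is unavoidable for general increasing sets~\cite{DM}. It is also
unavoidable for connection events on general graphs, as two long
parallel paths show \cite[Section~1.1]{FFG}.

In a subcritical box of side $L$, the crossing probability is
$e^{-\Theta(L)}$. Bounds in terms of the density are then exponential,
and leave the following question open.

\begin{question}\label{question}
Does the walk censored to a crossing event mix in polynomial time when
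the crossing is exponentially unlikely? If so, what is the order of
its relaxation time?
\end{question}

Our first theorem needs no information about the phase of the model.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every finite connected
vertex-transitive graph $H$, every $L\ge2$, and every $p\in(0,1)$,
\[
 \tmix(P)\le(n/q)^C .
\]
\end{theorem}

The parameter $p$ may depend on $L$, so near-critical percolation is
included in every dimension. The theorem also goes beyond the density
bounds for the uniform measure: if $p=1/2$, $H$ is a cycle of length
$M$, and $L=M^2$, then $a\le e^{-cM}$.

For $d\ge2$, we call the cases $H=(\Z/L\Z)^{d-1}$ and
$H=\{0,\ldots,L-1\}^{d-1}$ the \emph{periodic box} and the
\emph{free box}. Let $p_c$ be the critical parameter of $\Z^d$.

\begin{theorem}\label{thm:box}
Fix $d\ge2$ and $p\in(0,1)$. There is $C=C(d,p)$ such that the
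following hold for all sufficiently large $L$. In both boxes,
\begin{equation}\label{eq:box-poly}
 \tmix(P)\le L^C .
\end{equation}
If $p<p_c$, then in the periodic box
\begin{equation}\label{eq:box-sharp}
 nL^3(\log L)^{-C}\le\trel(P)\le nL^3(\log L)^{C},
\end{equation}
and the lower bound also holds in the free box.
\end{theorem}

For $p>p_c$, the bound of \cite{FFP} gives $\trel(P)=O(n)$; see
Section~\ref{sec:percolation}. Thus the conditioned dynamics has a
phase transition at $p_c$, although the unconditioned dynamics has
relaxation time $n$ for every $p$. The exponent $3$ has a simple
explanation. A subcritical crossing is a thin strand. In $n$ steps it
undergoes about $L$ local changes, each of which moves its center of
mass by about $1/L$. The center therefore needs $nL^3$ steps to
diffuse across the box. The upper bound in \eqref{eq:box-sharp} shows
that there is no slower mode, even among very atypical configurations.
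We do not determine the exponent of $\tmix(P)$, and we do not prove
the matching upper bound on $\trel(P)$ in the free box.

The closest earlier result known to us is the theorem of Ganguly and
Gheissari~\cite{GG} that the low temperature planar Ising model with
an interface mixes in polynomial time, with an unspecified exponent
depending on the temperature. They use monotonicity of the dynamics to
restrict attention to typical interfaces. The kernel $P$ is not
monotone, so we have to treat all crossings. Cerf and Zhou~\cite{CZ}
studied the pivotal edges of dynamical percolation conditioned on a
disconnection, which in the plane is dual to our setting. Feng, Fu,
and Guo~\cite{FFG} approximate connection probabilities on arbitrary
graphs in polynomial time, by algorithms that do not use $P$.

\subsection{Proof outline}

The main step is to translate a configuration by one level through
single edge flips. Translating the edges in a fixed order may cut the
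crossing in many places. We instead follow an exploration of the
cluster of level $L$. Everything translated so far is then connected
to level $L$, so only the first cut in the old crossing matters, and
two edges repair it. Moreover, every intermediate configuration has
the product law.

To prove Theorem~\ref{thm:main}, we attach an independent crossing to
the end of the given one and slide a window of length $L$ from the
first to the second. The resulting flow has polynomial congestion, in
the sense of Sinclair~\cite{Sinclair}. The sliding move is borrowed
from polymer physics, where it is known as reptation or the slithering
snake \cite{deGennes,WM}.

Sliding an atypically long crossing is too slow for
\eqref{eq:box-sharp}. For that bound we retract the crossing along a
depth-first search, while a typical reference cluster attached to its
tip keeps it connected to level $L$. Only the reference cluster is
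translated. The stopped states of a depth-first search are also used
in \cite{FFG}.

\subsection{Notation}

Let $\xi^{\oplus e}$ be $\xi$ with the edge $e$ flipped. For a
function $f$ on an event $B$, set
$\nabla_ef(\xi)=f(\xi^{\oplus e})-f(\xi)$ if both configurations lie
in $B$, and $\nabla_ef(\xi)=0$ otherwise. Define
\[
 \cV_B(f)=\min_{c\in\mathbb R}\int_B(f-c)^2\,d\mu,
 \qquad
 \cD_B(f)=\sum_e\int_B(\nabla_ef)^2\,d\mu .
\]
We omit the subscript when $B=A$. The Dirichlet form of $P$ equals
$p(1-p)\cD(f)/(na)$, so
\begin{equation}\label{eq:trel}
 \trel(P)=\frac{n}{p(1-p)}\sup_f\frac{\cV(f)}{\cD(f)} .
\end{equation}
Two elements of $A$ that differ on $r$ edges are joined in $A$ by $r$
flips, in which all openings precede all closings. We call this a
\emph{direct route}. For a random configuration $X$ and an event $F$,
we write $\law(X;F)\le K\mu$ if $\Prob(X=\xi,F)\le K\mu(\xi)$ for all
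$\xi$. Distance and adjacency refer to the underlying graph, not to
the open subgraph.

Section~\ref{sec:prelim} collects the known results we use.
Section~\ref{sec:translation} proves Theorem~\ref{thm:main}.
Sections~\ref{sec:regular}--\ref{sec:upper} prove the upper bound in
\eqref{eq:box-sharp}, and Section~\ref{sec:lower} proves the lower
bound. The appendix proves \eqref{eq:box-poly} for the free box.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Poincar\'e inequality for monotone sets}

In our normalization, the inequality of \cite{FFP} gives the following.

\begin{theorem}[Fei--Ferreira Pinto Jr.~{\cite[Theorem~1.6]{FFP}}]
\label{thm:FFP}
If $p=1/2$ and $B$ is a nonempty increasing event in a finite cube,
then $\cV_B(f)\le\cD_B(f)/(2\mu(B))$ for every $f$.
\end{theorem}

\begin{lemma}\label{lem:poincare}
For every $p\in(0,1)$ and every nonempty increasing or decreasing
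event $B$,
\[
 \cV_B(f)\le\cD_B(f)/\mu(B).
\]
\end{lemma}

\begin{proof}
By symmetry and continuity, we may assume that $B$ is increasing and
$p=j2^{-s}$. Give each edge $s$ fair bits, and declare it open if the
integer with these binary digits is at least $2^s-j$. The preimage of
$B$ is increasing. The $t$th most significant digit can affect the
edge only if the preceding digits agree with those of $2^s-j$, which
has probability $2^{1-t}$. Hence the lifted function has energy at
most $2\cD_B(f)$. Apply Theorem~\ref{thm:FFP}.
\end{proof}

\subsection{Percolation on $\Z^d$}\label{sec:percolation}

The results of this subsection are needed only for
Theorem~\ref{thm:box}. We define layers and slabs of
$\Z^d=\Z\times\Z^{d-1}$ as above.

A \emph{bridge} of length $k=k(\beta)\ge1$ is a finite connected
subgraph $\beta$ of the slab $[0,k]$ that meets level $0$ exactly at
the origin and level $k$ at exactly one vertex. Its weight
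$\wt(\beta)$ is the probability that the open cluster of the origin in
this slab is the graph $\beta$. Weights multiply when bridges are
concatenated. Every bridge factors uniquely into \emph{irreducible}
bridges, which have at least two vertices on each intermediate level.

\begin{theorem}\label{thm:subcritical}
Let $d\ge2$ and $0<p<p_c$.
\begin{enumerate}
\item[(a)] The cluster of a given vertex has at least $t$ vertices
with probability at most $Ce^{-ct}$ \cite[Theorem~6.75]{Grimmett}.
\item[(b)] The limit $\varphi(x)=-\lim_kk^{-1}\log\mu(0\lra kx)$
extends to a norm with the symmetries of $\Z^d$ and a strictly convex
unit ball, and $\mu(x\lra y)\le e^{-\varphi(y-x)}$ \cite{CI}.
\item[(c)] Put $m=\varphi(1,0,\ldots,0)$. Then
$Q(\beta)=e^{mk(\beta)}\wt(\beta)$ is a probability measure on
irreducible bridges, under which $k(\beta)$ has an exponential tail
\cite{CCC}.
\end{enumerate}
\end{theorem}

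Part (c) is the mass gap theorem of Campanino, Chayes, and Chayes,
written for slabs that omit the edges inside their lowest level.
Part (a) also holds on $\Z\times(\Z/L\Z)^{d-1}$, uniformly in $L\ge3$,
because clusters on a quotient are stochastically smaller than on its
cover; see the proof of \cite[Theorem~1]{BS}, and also
\cite[Proposition~2.1]{HH}. By symmetry and strict convexity,
\begin{equation}\label{eq:norm}
 \varphi(x)\ge mx_1,\quad\text{with equality only if }
 x_2=\cdots=x_d=0 .
\end{equation}

For $p\ge p_c$, the origin is connected to the boundary of $[-r,r]^d$
with probability $\theta_r\ge cr^{1-d}$
\cite[Theorems~6.10 and~6.14]{Grimmett}. Take
$r=\lfloor(L-3)/2\rfloor$, connect the center of such a cube to two
opposite faces using Harris's inequality, and open boundedly many
further edges. This gives $a\ge c\theta_r^2$ in both boxes. By
Lemma~\ref{lem:poincare}, \eqref{eq:trel}, and \eqref{eq:rel-mix}, the
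bound \eqref{eq:box-poly} holds for $p\ge p_c$. Likewise
$\trel(P)=O(n)$ for $p>p_c$, where $\inf_r\theta_r>0$.

\subsection{Explorations}

An \emph{exploration} reveals distinct edges one at a time. The next
edge, and the decision to stop, are determined by the earlier answers.
Its \emph{transcript} is the list of revealed edges and their states.

\begin{lemma}\label{lem:completion}
Run an exploration on a configuration with law $\mu$. Complete its
transcript by variables that, given the transcript, are independent
Bernoulli$(p)$. The resulting configuration has law $\mu$.
\end{lemma}

\begin{proof}
A configuration $\xi$ is consistent with exactly one transcript. The
probabilities of that transcript and of the required completion
multiply to $\mu(\xi)$.
\end{proof}

\section{A translation inequality obtained by exploration}
\label{sec:translation}

In this section, $H$ is any finite connected graph and constants are
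absolute.

\subsection{Translating by one level}

Write $x+u$ and $e+u$ for the vertex $x$ and the edge $e$ raised by
one level.

\begin{proposition}\label{prop:translation}
Let $\omega$ be percolation on $[0,L+1]$, and set $X(e)=\omega(e)$ and
$Y(e)=\omega(e+u)$ for $e\in E$. For every $f:A\to\mathbb R$,
\[
 \E\bigl[(f(X)-f(Y))^2;\,X,Y\in A\bigr]\le(n/q)^C\,\cD(f).
\]
\end{proposition}

\begin{proof}
Reveal the edges $e_1,\ldots,e_n$ of $Y$ as follows. Let
$Z_i=\{e_1,\ldots,e_i\}$, and let $K_i$ be the set of vertices joined
to level $L$ by $Y$-open edges of $Z_i$. In the first phase, which
lasts as long as possible, reveal an edge incident to $K_i$. In the
second phase, reveal the remaining edges. All choices follow a fixed
order of $E$.

Let $\eta\sim\mu$ be independent of $\omega$, and define
\[
 \xi_i(e)=
 \begin{cases}
  Y(e),&e\in Z_i,\\
  \eta(e),&e\in(Z_i+u)\setminus Z_i,\\
  X(e),&\text{otherwise}.
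 \end{cases}
\]
Then $\xi_0=X$, $\xi_n=Y$, and $\xi_{i-1},\xi_i$ differ at most at
$e_i$ and $e_i+u$. The first $i$ steps reveal $\omega$ only on
$Z_i+u$. Given these steps, the values of $\xi_i$ off $Z_i$ are
therefore independent Bernoulli$(p)$. By Lemma~\ref{lem:completion},
each $\xi_i$ has law $\mu$.

Suppose that $X,Y\in A$. We claim that opening at most two edges of
$\xi_i$ gives a configuration $\widehat\xi_i\in A$. In the second
phase, $Z_i$ already contains a crossing of $Y$. In the first phase,
every edge of $Z_i$ has an endpoint in $K_i$, and every vertex of
$K_i$ is joined to level $L$ in $\xi_i$. Follow a crossing of $X$ from
level $0$. If it avoids $Z_i\cup(Z_i+u)$, then $\xi_i\in A$. Otherwise,
stop at the vertex $x$ from which it first uses an edge of this set.
The path up to $x$ is open in $\xi_i$, and either $x$ or $x-u$ is an
endpoint of an edge of $Z_i$. Hence at most two edges of $E$ join $x$
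to $K_i$. This proves the claim.

Take $\widehat\xi_0=X$ and $\widehat\xi_n=Y$. A direct route from
$\widehat\xi_{i-1}$ to $\widehat\xi_i$ has at most six flips, and
stays within Hamming distance six of $\xi_i$. Thus
\[
 \bigl(f(\widehat\xi_i)-f(\widehat\xi_{i-1})\bigr)^2
 \le6\sum_{\xi\in A:\ \|\xi-\xi_i\|_1\le6}\ \sum_e(\nabla_ef(\xi))^2 .
\]
Since $\xi_i\sim\mu$, the right side has expectation at most
$6(n+1)^6q^{-6}\cD(f)$. Cauchy--Schwarz over $i=1,\ldots,n$ completes
the proof.
\end{proof}

\subsection{Sliding from one crossing to another}

Let $a_k$ be the probability that $[0,k]$ has a crossing, with
$a_0=1$. For $v\in H$, let $A_v^-$ be the event that $(L,v)$ is joined
to level $0$, and $A_v^+$ the event that $(0,v)$ is joined to level
$L$, both within $E$. Set
\[
 \tau_*=\min_{v\in H}\mu(A_v^+),\qquad
 b=\max_{0\le s<L}a_sa_{L-1-s},\qquad
 \kappa=b/\tau_* .
\]
Note that $\tau_*\le a\le b$.

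\begin{proposition}\label{prop:sliding}
We have $\tmix(P)\le(n/q)^C\kappa^2$.
\end{proposition}

\begin{proof}
Let $\omega,\omega'$ be independent with law $\mu$. Place $\omega$ on
$[0,L]$ and $\omega'$ on $[L,2L]$, and let $X_s$ be the configuration
on $[s,s+L]$, translated back to $E$. Thus $X_0=\omega$ and
$X_L=\omega'$.

If $\omega\in A_v^-$ and $\omega'\in A_v^+$, then $[0,2L]$ has a
crossing, and so does each of its subslabs. The slabs $[0,s]$,
$[s,s+L+1]$, and $[s+L+1,2L]$ are independent.
Proposition~\ref{prop:translation} therefore gives
\[
 \E\bigl[(f(X_s)-f(X_{s+1}))^2;\,\omega\in A_v^-,\,\omega'\in A_v^+\bigr]
 \le a_sa_{L-1-s}(n/q)^C\cD(f).
\]
Let $M_v$ be the mean of $f$ under $\mu(\,\cdot\mid A_v^+)$. Summing
over $s$ and applying Cauchy--Schwarz and Jensen's inequality, we obtain
\begin{equation}\label{eq:endpoint}
 \int_{A_v^-}(f-M_v)^2\,d\mu\le\Lambda:=L^2\kappa(n/q)^C\cD(f).
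\end{equation}

It remains to compare the means. A crossing stopped on reaching level
$L$ uses no edge inside levels $0$ and $L$, so reflection gives
$\mu(A_v^-)\ge\tau_*$. If $v,v'$ are adjacent in $H$, opening the edge
between $(L,v)$ and $(L,v')$ shows that
$\mu(A_v^-\cap A_{v'}^-)\ge p\tau_*$. Restricting \eqref{eq:endpoint}
to this intersection gives $(M_v-M_{v'})^2\le4\Lambda/(p\tau_*)$.
Fix $v_0\in H$. Since $H$ is connected and the events $A_v^-$ cover $A$,
\[
 \cV(f)\le\sum_{v\in H}\bigl(2\Lambda+2a(M_v-M_{v_0})^2\bigr)
 \le2|H|\Lambda+8|H|^3\kappa\Lambda/p .
\]
As $L,|H|\le n$, the result follows from \eqref{eq:trel} and
\eqref{eq:rel-mix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau(k)$ be the probability that $(0,v)$ is joined to level $k$
in $[0,k]$. By transitivity, it does not depend on $v$. Continuing
from a vertex reached at level $j$ gives
$\tau(j+k)\ge\tau(j)\tau(k)$. Also $a_k\le|H|\tau(k)$ and
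$\tau(1)=p$. Hence
\[
 b\le|H|^2\tau(L-1)\le|H|^2\tau(L)/p,
\]
so $\kappa\le|H|^2/p$. Apply Proposition~\ref{prop:sliding}.
\end{proof}

\section{Regular configurations and a reference cluster}
\label{sec:regular}

From now on, fix $d\ge2$ and $p<p_c$, and let $L$ be large. Constants
may depend on $d$ and $p$, and $X\lesssim Y$ means
$X\le(\log L)^CY$. We define configurations on the larger slab
$\overline E=[-L,L]$. The event $A$ and the functions $f$ still depend
only on $E$, so $\cV(f)$ and $\cD(f)$ are unchanged.

\subsection{Regularity}

In the periodic box, define $\tau(k)$ as in the last proof. In the
free box, set $\tau(k)=e^{-mk}$. In both cases $\tau$ is
nonincreasing, and
\begin{equation}\label{eq:tau}
 \tau(j)\tau(k)\le\tau(j+k),\quad
 p^k\le\tau(k)\le Ce^{-ck},\quad
 a_k\le n^2\tau(k),\quad
 a\ge L^{-C}\tau(L).
\end{equation}
For the free box, the third bound follows from \eqref{eq:norm}, and
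the fourth from Lemma~\ref{lem:corner}.

Given integers $w$ and $R$, call a configuration \emph{regular} if
\begin{enumerate}
\item[(R1)] no slab of $w$ layers has two edge-disjoint crossings;
\item[(R2)] in every slab of at most $9w$ layers, all open clusters
have at most $R$ vertices;
\item[(R3)] the slab $[-w,0]$ has no crossing.
\end{enumerate}

\begin{lemma}\label{lem:regular}
In both boxes, one can choose $10\le w\le R\le C\log L$ so that
\[
 \mu(A\cap\{\text{not regular}\})\le n^{-4}\min\{a,\tau(L)\}.
\]
\end{lemma}

\begin{proof}
Let $F$ be an event determined by a slab of $t$ layers. On $A$, the
parts of $[0,L]$ on either side of that slab have crossings. By
independence and \eqref{eq:tau},
\[
 \mu(A\cap F)\le n^4\tau(L)\,\mu(F)/\tau(t).
\]
For the failure of (R1) in a given slab, the BK inequality gives
$\mu(F)\le n^4\tau(w)^2$. For the failure of (R2),
Theorem~\ref{thm:subcritical}(a) gives $\mu(F)\le Cne^{-cR}$. The
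failure of (R3) is independent of $A$ and has probability $a_w$. A
union bound gives the total
\[
 L^C\tau(L)\bigl(\tau(w)+p^{-9w}e^{-cR}\bigr).
\]
Choose first $w$ and then $R$ to be large multiples of
$\lceil\log L\rceil$.
\end{proof}

\subsection{The reference cluster}

Until the end of Section~\ref{sec:upper}, we work in the periodic box
and add vertices in the group $\Z\times(\Z/L\Z)^{d-1}$, whose origin
is $o$. For a vertex $v$ with level in $[0,L]$, put $k(v)=L-v_1$.
Split a path from $v$ to level $L$ at its last visit to level $v_1$.
The BK inequality gives
\begin{equation}\label{eq:chi}
 \mu(v\lra\text{level }L\text{ in }\overline E)\le\chi\,\tau(k(v)),
\end{equation}
where the constant $\chi\ge1$ bounds the mean cluster size.

Let $\nu$ be $\mu$ conditioned on regularity and on $o$ being joined
to level $L$. By Lemma~\ref{lem:regular}, the conditioning event has
probability at least $\tau(L)/2$. For a configuration $\zeta$, let
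$\cC$ be the cluster of $o$. For $1\le k\le L$, let $\cC_k$ be the
cluster of $o$ in $[-L,k]$, and put $\cC_0=\{o\}$.

\begin{lemma}\label{lem:geometry}
The following hold for every $\zeta$ in the support of $\nu$.
\begin{enumerate}
\item[(a)] All vertices of $\cC$ have level greater than $-w$. For
$0\le j\le L$, the set
\[
 \Phi_j=\{y\in\cC:|y_1-j|\le3w\}
\]
has size and diameter at most $R$. In particular, $|\cC|\le RL$.
\item[(b)] For $0\le k\le L$, all vertices of $\cC\setminus\cC_k$ have
level greater than $k-2w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is a consequence of (R3). By (R2), it suffices for
the rest of (a) to place $\Phi_j$ in a single cluster of a slab $I$ of
at most $9w$ layers.

If $j>4w$, take $I=[j-4w,\min\{j+4w,L\}]$ and fix a crossing of $I$.
Follow an open path from $y\in\Phi_j$ to $o$ until it reaches one of
the levels $j\pm4w$. This part of the path crosses the first or the
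last $w$ layers of $I$. By (R1), it meets the fixed crossing. If
$j\le4w$, take $I=[-w,8w]$. The path from $y$ to $o$ either stays in
$I$ or first crosses $[7w,8w]$. The cluster of $o$ in $I$ also crosses
$[7w,8w]$, so in both cases it contains $y$.

For $k<w$, part (b) follows from the first assertion of (a). For
$k\ge w$, suppose that $y\in\cC\setminus\cC_k$ has level at most
$k-w$. Its cluster in $[-L,k]$ reaches level $k$ and is disjoint from
$\cC_k$. Both clusters cross $[k-w,k]$, contrary to (R1).
\end{proof}

Fix an order of the edges that lists the layers in increasing order.
Explore $\cC$ by always revealing the first unrevealed edge incident
to its known part. Let $g_1,g_2,\ldots$ be the revealed edges, and let
$K_i$ be the known part after $i$ steps. For $1\le k\le L$, there is a
stopping time $N_k$ such that $g_1,\ldots,g_{N_k}$ are exactly the
edges of $[-L,k]$ incident to $\cC_k$. Put $N_0=0$. Then
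$K_{N_k}=\cC_k$, and $N_k\le2dRL$ under $\nu$.

\begin{lemma}\label{lem:density}
The law under $\nu$ of the transcript at time $N_k$ is at most
$2R\chi/\tau(k)$ times its law under $\mu$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Otherwise, in a transcript possible under
$\nu$, the cluster $\cC_k$ has at most $R$ vertices at level $k$. If
$o$ is joined to level $L$, then one of them is joined to level $L$ by
unrevealed edges. By \eqref{eq:chi}, this has conditional
$\mu$-probability at most $R\chi\tau(L-k)$. Divide by $\tau(L)/2$ and
use \eqref{eq:tau}.
\end{proof}

\section{Moving the reference cluster}\label{sec:moving}

Let $\zeta\sim\nu$, let $\eta$ be a configuration, and let $v$ be a
vertex with $k=k(v)\in[0,L]$. Define $S_v\eta$ by overwriting $\eta$
with the value $\zeta(g_l)$ on the edge $g_l+v$, for each $l\le N_k$.
If $k\ge1$, then $\cC_k+v$ is an entire open cluster of $S_v\eta$, and
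it reaches level $L$. If $k=0$, then $S_v\eta=\eta$. When
$(\eta,F)$ is independent of $\zeta$, Lemmas~\ref{lem:completion}
and~\ref{lem:density} give
\begin{equation}\label{eq:stamp}
 \law(\eta;F)\le K\mu\quad\Longrightarrow\quad
 \law(S_v\eta;F)\le\frac{2R\chi K}{\tau(k)}\,\mu .
\end{equation}

Suppose that $\gamma$ is an $\eta$-open path that starts at level $0$
and passes through $v$. Overwriting may cut it. Let $z$ be the first
vertex of $\gamma$ that is an endpoint of an overwritten edge, and let
$z=v$ if nothing is overwritten. If $z\notin\cC_k+v$, open the first
edge joining $z$ to $\cC_k+v$. Call the resulting configuration
$\widehat S_v\eta$. It lies in $A$, and the opened edge depends only
on $\zeta$ and on the part of $\gamma$ up to $v$.

\subsection{A counting lemma}

While the reference cluster moves, it is disturbed in at most two
places: where it is being translated and where $\gamma$ meets it. The
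next lemma shows that these places, and the vertex $v$, can almost be
recovered from the configuration.

Let $B(x)$ be the ball of radius $2R$ about $x$. Given a configuration
$\xi$ and vertices $x,z$, put $U=B(x)\cup B(z)$. A \emph{piece} is an
open cluster of $\xi$ in the graph with $U$ deleted that has at most
$RL$ vertices and is adjacent to $U$. Call $(v,x,z)$ \emph{compatible}
with $\xi$ if
\begin{enumerate}
\item[(C1)] the two balls are at distance at most one, or some piece
is adjacent to both;
\item[(C2)] $v$ is within distance one of $U$, or within distance $2R$
of every vertex of lowest level in some piece.
\end{enumerate}

\begin{lemma}\label{lem:counting}
For every configuration $\xi$ and edge $e$, the number of compatible
triples with $e\subseteq U$ is $\lesssim L$. The number of these with
$z=x$ is $\lesssim1$.
\end{lemma}

\begin{proof}
Given $x$ and $z$, there are $\lesssim1$ pieces, and hence $\lesssim1$
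choices of $v$. One of the balls, say $B$, contains an endpoint of
$e$, so there are $\lesssim1$ choices for it. This proves the second
assertion.

There are $\lesssim1$ choices of the other ball $B'$ within distance
one of $B$. In the remaining case, some neighbor $y$ of $B$ lies in a
piece adjacent to $B'$. Search the open cluster of $y$, with only $B$
deleted, until it is exhausted or $RL+1$ vertices are found. This
search does not depend on $B'$. If it never enters $B'$, then it
exhausts the piece. In either case, it finds a vertex within distance
one of $B'$. There are $\lesssim1$ choices of $y$, and hence
$\lesssim L$ choices of $B'$.
\end{proof}

\subsection{The cost of one step}

\begin{proposition}\label{prop:moving}
For each ordered pair $u,v$ of adjacent vertices with levels in
$[0,L]$ and $u_1<L$, let $\eta_{uv}$ be a random configuration and
$F_{uv}$ an event such that $\law(\eta_{uv};F_{uv})\le\mu$. On
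$F_{uv}$, let $\gamma_{uv}$ be an $\eta_{uv}$-open path from level $0$
whose last two vertices are $u,v$. If $\zeta\sim\nu$ is independent of
these data, then
\begin{equation}\label{eq:move-bulk}
 \sum_{u,v}\tau(k(v))\,
 \E\bigl[(f(\widehat S_v\eta_{uv})-f(\widehat S_u\eta_{uv}))^2;F_{uv}\bigr]
 \lesssim L^2\cD(f).
\end{equation}
Moreover, if $\eta$ is independent of $\zeta$ and has law at most
$2\mu$, then
\begin{equation}\label{eq:move-face}
 \tau(L)\sum_{u\sim v,\ u_1=v_1=0}
 \E\bigl[(f(S_v\eta)-f(S_u\eta))^2\bigr]\lesssim L\,\cD(f).
\end{equation}
\end{proposition}

\begin{proof}
Fix a pair, drop the subscripts, and rename its vertices $v,v'$ so
that $k'=k(v')$ is at least $k=k(v)$. Then $1\le k'\le k+1$ and
$\tau(k')\ge p\tau(k)$.

\smallskip\noindent\emph{The interpolation.}
For $0\le i\le N_{k'}$, obtain $T_i$ from $\eta$ in two passes. First
write $\zeta(g_l)$ on $g_l+v$ for $i<l\le N_k$. Then write
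$\zeta(g_l)$ on $g_l+v'$ for $l\le i$. Thus $T_0=S_v\eta$ and
$T_{N_{k'}}=S_{v'}\eta$. The configurations $T_{i-1}$ and $T_i$, and
their sets of overwritten edges, differ at most at $g_i+v$ and
$g_i+v'$.

For an edge $g$, let $i(g)$ be the step at which it is revealed, with
$i(g)=\infty$ if there is none. We claim that
\begin{equation}\label{eq:T-law}
 \law\bigl(T_{i(g)};\,F,\ i(g)\le N_{k'}\bigr)
 \le\frac{2R\chi}{\tau(k')}\,\mu .
\end{equation}
By Lemma~\ref{lem:density}, it suffices to prove the bound $\mu$ when
$\eta$ and $\zeta$ are independent with law $\mu$. Condition on the
transcript at the stopping time $i(g)$. The first pass writes fresh
variables on adaptively chosen distinct edges, so its output still has
conditional law $\mu$. The second pass writes the translated
transcript. Lemma~\ref{lem:completion} gives the claim.

\smallskip\noindent\emph{Restoring a crossing.}
Fix a step $i\ge1$, choose $j$ with $N_{j-1}<i\le N_j$, and let $x$ be
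the first endpoint of $g_i+v$ in a fixed order of the vertices. For
$h\in\{i-1,i\}$, we have $\cC_{j-1}\subseteq K_h\subseteq\cC_j$.
By Lemma~\ref{lem:geometry},
\begin{equation}\label{eq:levels}
 y_1\le j\ \text{ on }K_h,\qquad
 y_1\ge j-2w\ \text{ on }\cC\setminus\cC_{j-1}.
\end{equation}
The edge $g_i$ has an endpoint in $\Phi_j$. Indeed, either $j=1$, or
$g_i$ lies in layer $j$, or its endpoint in $K_{i-1}$ is outside
$\cC_{j-1}$. Hence $\Phi_j+v$ and $\Phi_j+v'$ lie within distance
$R+2$ of $x$.

The set $K_h+v'$ is connected by open edges of $T_h$. Given
$y\in\cC_k$, follow an open path in $\cC_k$ from $y$ to $o$, and stop
at its first vertex $y^*$ within distance two of $K_h$. The edges
traversed are unrevealed at time $h$, and their translates by $v$ are
untouched by the second pass. Thus $y+v$ is joined to $y^*+v$ in
$T_h$, and opening at most three edges joins $y^*+v$ to $K_h+v'$. If
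$y^*\ne y$, then $y^*$ is at distance exactly two from $K_h$, so
$y^*\in\Phi_j$ by \eqref{eq:levels}.

We use this construction twice. First take $y\in\cC_k$ at level $k$,
so that $y+v$ is at level $L$. If $y^*=y$, then $j-1\le k\le j+2$, so
$y^*\in\Phi_j$ in this case too. Next let $z_h$ be the first vertex of
$\gamma$ that is an endpoint of an edge overwritten in $T_h$, with
$z_h=v$ if nothing is overwritten. The path $\gamma$ is open up to
$z_h$, and
\begin{equation}\label{eq:z}
 z_h\text{ is within distance one of }(K_h+v')\cup(\cC_k+v).
\end{equation}
So at most four edges join $z_h$ to $K_h+v'$. Altogether, we obtain
$\widehat T_h\in A$ by opening at most seven edges, each within
distance $4$ of $z_h$ or $R+5$ of $x$. The construction of
$\widehat T_h$ does not depend on whether $h=i-1$ or $h=i$. At the two
ends we take $\widehat T_0=\widehat S_v\eta$ and
$\widehat T_{N_{k'}}=\widehat S_{v'}\eta$, which have the same
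properties.

If $z_{i-1}\ne z_i$, the earlier of them on $\gamma$ is an endpoint of
$g_i+v$ or $g_i+v'$. Let $z$ be the later one, and put
$U=B(x)\cup B(z)$. A direct route from $\widehat T_{i-1}$ to
$\widehat T_i$ then has at most $16$ flips, all inside $U$. Every
configuration $\xi$ on it agrees with $T_i$ except on at most $16$
edges inside $U$.

\smallskip\noindent\emph{Compatibility.}
We show that $(v,x,z)$ is compatible with every such $\xi$. Set
\[
 \cC^-=\{y\in\cC:y_1<j-3w\}+v',\qquad
 \cC^+=\{y\in\cC_k:y_1>j+3w\}+v .
\]
By \eqref{eq:levels}, every edge incident to $\cC^-$ is written in the
second pass. Every edge incident to $\cC^+$ is written in the first
pass and not in the second. Around each of these sets, $T_i$ is
therefore an exact translate of $\zeta$. An open edge leaving either
set ends in $B(x)$, and every vertex of either set is joined to $B(x)$
by an open path through that set. It follows that
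$(\cC^-\cup\cC^+)\setminus U$ is a union of pieces of $\xi$.

By \eqref{eq:z}, the ball $B(z)$ meets $\cC^-\cup\cC^+\cup B(x)$. If
the balls are at distance at least two, one of the paths just
described contains a segment that lies outside $U$ and runs from
$B(z)$ to $B(x)$. This proves (C1). If $v'\in U$, then (C2) holds.
Otherwise $o\notin\Phi_j$, and $v'$ lies in a piece contained in
$\cC^-$. The lowest vertices of this piece lie in $\Phi_0+v'$, so they
are within distance $R$ of $v'$. This proves (C2).

\smallskip\noindent\emph{Summation.}
The whole route has at most $16N_{k'}\lesssim L$ flips. By
Cauchy--Schwarz, the left side of \eqref{eq:move-bulk} is
\[
 \lesssim L\sum_{\xi\in A}\sum_e(\nabla_ef(\xi))^2
 \sum_{\text{pairs}}\ \sum_g\tau(k')\,
 \Prob\bigl(F,\ \text{step $i(g)$ flips $e$ at $\xi$}\bigr).
\]
Fix $\xi$ and $e$. The event in the last probability requires a
compatible triple $(v,x,z)$ with $e\subseteq U$. The triple determines
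the pair and $g$ up to boundedly many choices. It leaves $\lesssim1$
possible values of $T_{i(g)}$, each of $\mu$-measure at most
$q^{-16}\mu(\xi)$. By \eqref{eq:T-law} and Lemma~\ref{lem:counting},
the two inner sums together are $\lesssim L\mu(\xi)$. This proves
\eqref{eq:move-bulk}.

For \eqref{eq:move-face}, use the same interpolation, with an extra
factor $2$ in \eqref{eq:T-law}. Now $K_h+v'$ already meets level $0$,
so only the connection to level $L$ needs repair. We may therefore
take $z=x$, and the second part of Lemma~\ref{lem:counting} saves a
factor $L$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

Let $\omega\sim\mu$, and explore $E$ by depth-first search. The search
reveals the first unrevealed edge at its current vertex, moves along
it if it is open and leads to a new vertex, and backtracks when no
edge remains. Whenever a cluster is exhausted, the next unvisited
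vertex of level $0$ becomes the root. The search stops when it reaches
level $L$ or runs out of roots.

If $v$ is discovered, let $\alpha_v$ be the transcript at that moment,
and let $\gamma_v$ be the path in the search tree from its root to
$v$. Take $\eta\sim\mu$ and $\zeta\sim\nu$, independent of each other
and of $\omega$. Let $\eta_v$ be $\alpha_v$ completed by $\eta$. By
Lemma~\ref{lem:completion},
\begin{equation}\label{eq:eta-v}
 \law(\eta_v;\,v\text{ is discovered})\le\mu .
\end{equation}
Using the path $\gamma_v$ to define $\widehat S_v$, set
\[
 G_v=\E\bigl[f(\widehat S_v\eta_v)\mid\alpha_v\bigr].
\]
For $v$ at level $0$, also set $M_v=\E[f(S_v\eta)\mid\eta\notin A]$.
Here $a\le1/2$, since $L$ is large.

On $A$, the search ends with a crossing $v_0,\ldots,v_\ell$ in its
tree. We compare $f(\omega)$ successively with $G_{v_\ell}$,
$G_{v_0}$, $M_{v_0}$, and a constant.

\subsection{Retracting the crossing}

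\begin{lemma}\label{lem:retract}
We have $\E[(G_{v_\ell}-G_{v_0})^2;A]\lesssim L^3\cD(f)$.
\end{lemma}

\begin{proof}
Since $\ell\le n$, Cauchy--Schwarz gives
\[
 (G_{v_\ell}-G_{v_0})^2\lesssim
 \sum_{j=1}^\ell(\ell-j+1)(G_{v_j}-G_{v_{j-1}})^2 .
\]
Let $F_{uv}$ be the event that $v$ is discovered from $u$. On this
event, $\alpha_v$ determines $G_v-G_u$. If $v$ lies on the final
crossing, the part of the crossing after $v$ uses only edges outside
$\alpha_v$. Given $\alpha_v$, the probability that this part exists
and has at least $r$ edges is at most
$\min\{\chi\tau(k(v)),Ce^{-cr}\}$. Since $\tau(k(v))\ge p^L$, the sum
of these bounds over $r\ge0$ is at most $CL\tau(k(v))$. Therefore
\begin{equation}\label{eq:retract}
 \E[(G_{v_\ell}-G_{v_0})^2;A]\lesssim
 L\sum_{u,v}\tau(k(v))\,\E[(G_v-G_u)^2;F_{uv}].
\end{equation}

On $F_{uv}$, the difference $G_v-G_u$ is the conditional expectation,
given $\alpha_v$, of
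\[
 \bigl[f(\widehat S_v\eta_v)-f(\widehat S_u\eta_v)\bigr]
 +\bigl[f(\widehat S_u\eta_v)-f(\widehat S_u\eta_u)\bigr].
\]
By Jensen's inequality, \eqref{eq:eta-v}, and \eqref{eq:move-bulk},
the first bracket contributes $\lesssim L^2\cD(f)$ to the sum in
\eqref{eq:retract}. We show that the second contributes
$\lesssim L\cD(f)$.

Let $h_1,\ldots,h_r$ be the edges revealed between the discoveries of
$u$ and $v$, in order. Obtain $\eta^{(t)}$ from $\eta_v$ by resetting
$h_1,\ldots,h_t$ to their values in $\eta$. Then $\eta^{(0)}=\eta_v$
and $\eta^{(r)}=\eta_u$. The path $\gamma_u$ is open throughout, and
the edge opened by $\widehat S_u$ does not depend on $t$. Hence
consecutive configurations $\widehat S_u\eta^{(t)}$ differ at most at
$h_t$, and the square of the second bracket is at most
\[
 2\sum_{t=1}^rt^2\bigl(\nabla_{h_t}f(\widehat S_u\eta^{(t)})\bigr)^2 .
\]

Given $\alpha_u$, the search reveals $t$ further edges before
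backtracking from $u$ with probability at most $Ce^{-ct}$, by
Theorem~\ref{thm:subcritical}(a). Condition also on these $t$ answers,
and continue until $v$ is discovered or the search stops. The later
answers are fresh variables written on adaptively chosen edges, while
the first $t$ answers are discarded. The resulting configuration is
thus $\alpha_u$ completed by independent Bernoulli$(p)$ variables.
It equals $\eta^{(t)}$ on $F_{uv}\cap\{r\ge t\}$, so
\begin{equation}\label{eq:forget}
 \law(\eta^{(t)};\,F_{uv},\ r\ge t)\le Ce^{-ct}\mu .
\end{equation}

Fix $t$, the configuration $\xi=\widehat S_u\eta^{(t)}$, and the edge
$e=h_t$. Since $u$ is within distance $t$ of $e$, there are at most
$Ct^d$ choices of $(u,v)$. Before the repair, the cluster of $u$ has at
most $RL$ vertices. A search from $u$ in $\xi$, stopped after $RL+1$
vertices, therefore reaches an endpoint of the opened edge, if there
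is one. This leaves $\lesssim L$ choices of $S_u\eta^{(t)}$. By
\eqref{eq:stamp} and \eqref{eq:forget}, the contribution of the second
bracket is
\[
 \lesssim L\sum_{t\ge1}t^{d+2}e^{-ct}\,\cD(f)\lesssim L\,\cD(f).
 \qedhere
\]
\end{proof}

\subsection{Forgetting the unsuccessful roots}

The quantity $G_{v_0}$ still depends on the clusters of earlier roots.
We remove this dependence with the Poincar\'e inequality on the
decreasing event $A^c$.

\begin{lemma}\label{lem:roots}
If $\pi(f)=0$, then
$\E[(G_{v_0}-M_{v_0})^2;A]\lesssim\cD(f)+na\,\cV(f)$.
\end{lemma}

\begin{proof}
Let $F_v$ be the event that $v$ is used as a root. By \eqref{eq:chi},
the left side is at most
\[
 \chi\tau(L)\sum_{v:\,v_1=0}\E[(G_v-M_v)^2;F_v].
\]
Put $\Delta_v=f(S_v\eta_v)-\E[f(S_v\eta)\mid\eta\notin A,\zeta]$. On
$F_v$ no repair is made, so $G_v-M_v=\E[\Delta_v\mid\alpha_v]$. We
split this expectation according to whether $\eta_v\in A$.

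By Jensen's inequality, \eqref{eq:eta-v}, and
Lemma~\ref{lem:poincare}, the part with $\eta_v\notin A$ has second
moment at most
\[
 \E\,\cV_{A^c}(f\circ S_v)\le2\,\E\,\cD_{A^c}(f\circ S_v).
\]
If $\eta\notin A$, then $\cC+v$ is the only cluster of $S_v\eta$ that
contains a crossing, and it has at most $R$ vertices at level $0$.
Thus $S_v\eta$ determines $v$ up to $R$ choices. By \eqref{eq:stamp},
\[
 \tau(L)\sum_v\E\,\cD_{A^c}(f\circ S_v)\lesssim\cD(f).
\]

On $F_v$, the open edges of $\alpha_v$ form entire clusters of $E$
that do not reach level $L$. Hence
$\Prob(\eta_v\in A\mid\alpha_v)\le a$. By Cauchy--Schwarz and
\eqref{eq:stamp}, the part with $\eta_v\in A$ has second moment at most
\[
 a\,\E[\Delta_v^2;F_v]\lesssim\frac a{\tau(L)}\int_Af^2\,d\mu
 =\frac{a\,\cV(f)}{\tau(L)} .
\]
Sum over the at most $n$ choices of $v$.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:box-sharp}]
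We may assume that $\pi(f)=0$. Since $k(v_\ell)=0$, the quantity
$G_{v_\ell}$ is the conditional mean of $f$ given the final
transcript. Every completion of that transcript lies in $A$.
Lemma~\ref{lem:poincare}, applied to the full cube of unrevealed
edges, gives
\[
 \E[(f(\omega)-G_{v_\ell})^2;A]\le\cD(f).
\]

Let $\overline M$ be the average of $M_v$ over level $0$. Using the
Poincar\'e inequality on $(\Z/L\Z)^{d-1}$, and then
\eqref{eq:move-face} with background law $\mu(\,\cdot\mid A^c)$, we
obtain
\[
 \E[(M_{v_0}-\overline M)^2;A]
 \le\tau(L)\sum_v(M_v-\overline M)^2
 \le CL^2\tau(L)\sum_{u\sim v}(M_u-M_v)^2
 \lesssim L^3\cD(f).
\]
Together with Lemmas~\ref{lem:retract} and~\ref{lem:roots}, these
bounds give
\[
 \cV(f)\le\int_A(f-\overline M)^2\,d\mu
 \lesssim L^3\cD(f)+na\,\cV(f).
\]
Since $a\le Cn^2e^{-cL}$, the last term can be absorbed for large $L$.
Now apply \eqref{eq:trel}.
\end{proof}

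\section{Sharpness}\label{sec:lower}

We test \eqref{eq:trel} on a function of the center of mass of the
crossing. The argument covers both boxes.

\begin{proof}[Proof of the lower bound in \eqref{eq:box-sharp}]
Let $A'\subseteq A$ consist of the configurations that satisfy (R1)
and (R2) for all slabs inside $E$. By Lemma~\ref{lem:regular},
$\mu(A\setminus A')\le n^{-4}a$. Put $J=\lfloor L/w\rfloor$ and
$I_j=[(j-1)w,jw]$ for $1\le j\le J$.

On $A'$, Menger's theorem provides an edge used by every crossing of
$I_j$. Such edges are linearly ordered from the lower face of $I_j$ to
its upper face. Let $e_j$ be the first one, and let $y_j$ be the
second coordinate of its midpoint. By (R2), the midpoints of $e_j$ and
$e_{j+1}$ are within distance $R$. In the periodic box, choose real
representatives with $|y_{j+1}-y_j|\le R$. Define
\[
 Y=\frac1J\sum_{j=1}^Jy_j,
\]
which in the periodic box is well defined modulo $L$. On $A'$, set
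$f=\cos(2\pi Y/L)$ in the periodic box and $f=Y/L$ in the free box.
Set $f=0$ on $A\setminus A'$.

Consider a flip in $I_j$ between two elements of $A'$. It can change
only $e_j$, and only if the flipped edge is incident to the unique
crossing cluster of $I_j$. The old and new edges $e_j$ both lie on a
crossing of $I_j$ in the smaller configuration. Hence $Y$ changes by
at most $R/J$, and at most $2dRJ$ flips change it. Therefore
\begin{equation}\label{eq:test-energy}
 \cD(f)\le CaRJ\Bigl(\frac R{JL}\Bigr)^2+Cn\,\mu(A\setminus A')
 \lesssim aL^{-3}.
\end{equation}

It remains to prove that $\cV(f)\ge ca$. In the periodic box,
translation in the second coordinate preserves $\mu$ and $A'$ and adds
$1$ to $Y$. Averaging over the $L$ translations gives
$\cV(f)=\mu(A')/2$.

In the free box, put $h=\lfloor L/10\rfloor$. Suppose that a
self-avoiding crossing contains two vertices whose second coordinates
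differ by more than $h$, and split it at these vertices. By
\eqref{eq:norm} and compactness, the displacement $x$ of the middle
part satisfies $\varphi(x)\ge mx_1+cL$. The BK inequality bounds the
probability of such a crossing by $L^Ce^{-(m+c)L}$, which is $o(a)$ by
\eqref{eq:tau}. Every other crossing lies in one of boundedly many
strips $\{y\le x_2\le y+2h\}$ with $0\le y\le L-1-2h$. All strips of
this form contain a crossing with the same probability, which is
therefore at least $ca$. Taking the two extreme strips shows that both
$A'\cap\{f\le1/5\}$ and $A'\cap\{f\ge3/4\}$ have measure at least
$ca$. Thus $\cV(f)\ge ca$.

Combining this with \eqref{eq:test-energy} and \eqref{eq:trel} proves
the lower bound.
\end{proof}

\appendix
\section{Appendix: Boxes with free boundary}

The cross section of the free box is not transitive. To apply
Proposition~\ref{prop:sliding}, we show that starting a crossing near
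the boundary costs only a polynomial factor. The proof uses only
Theorem~\ref{thm:subcritical}.

\begin{lemma}\label{lem:corner}
In the free box, for $p<p_c$ and large $L$, we have
$\tau_*\ge L^{-C}e^{-mL}$.
\end{lemma}

\begin{proof}
Distinct bridges of the same length describe disjoint events. By
Theorem~\ref{thm:subcritical}(a), the irreducible bridges of length
$k$ with at least $t$ vertices have $Q$-measure at most $Ce^{mk-ct}$.
Since $k(\beta)$ has an exponential tail, so does the number of
vertices. Choose $r=\lceil C\log L\rceil$ so that $L$ independent
samples $\beta_1,\ldots,\beta_L$ from $Q$ all have at most $r$
vertices with probability at least $1/2$.

Reflect each $\beta_i$ independently with probability $1/2$ in each of
the coordinates $2,\ldots,d$. This preserves their joint law.
Condition on the unreflected bridges, and suppose that each has at
most $r$ vertices. The partial sums of the displacements in these
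coordinates are then $d-1$ independent integer valued martingales,
with increments bounded by $r$.

Stop one of them when it becomes negative, or at time $L$. If $\rho$
is the probability that it stays nonnegative, optional stopping gives
$0\le-(1-\rho)+rL\rho$. Thus $\rho\ge1/(rL+1)$. By the maximal form of
Hoeffding's inequality, the martingale exceeds $L/4$ with probability
at most $\exp(-L/(32r^2))$. Consequently, with probability at least
$\frac12(2rL)^{1-d}$, all the bridges have at most $r$ vertices and
all these partial sums lie in $[0,L/4]$.

Fix $v\in H$. By symmetry, assume that its coordinates are at most
$L/2$. Concatenate the bridges, starting at $x=(1,v+(r,\ldots,r))$,
until their total length first reaches $L-1$. On the event just
described, the result lies in $\Z\times H$ and has length between
$L-1$ and $L-1+r$. By unique factorization, the bridges that can arise
in this way have total weight at least
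\[
 \tfrac12(2rL)^{1-d}e^{-m(L+r)}.
\]
At least a fraction $1/(r+1)$ of this weight comes from a single
length, and hence from disjoint events. Each of these events gives an
open path from $x$ to level $L$ inside the box. Independently, $(0,v)$
is joined to $x$ within layer $1$ with probability at least $p^{dr}$.
Since $r=O(\log L)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:box-poly}]
The periodic box is covered by Theorem~\ref{thm:main}, and the case
$p\ge p_c$ by Section~\ref{sec:percolation}. In the free box with
$p<p_c$, the bound \eqref{eq:norm} gives $a_k\le|H|^2e^{-mk}$.
Lemma~\ref{lem:corner} then gives $\kappa\le L^C$, and
Proposition~\ref{prop:sliding} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
I.~Benjamini and O.~Schramm,
Percolation beyond $\Z^d$, many questions and a few answers,
\emph{Electron. Commun. Probab.} \textbf{1} (1996), 71--82.

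\bibitem{CCC}
M.~Campanino, J.~T.~Chayes, and L.~Chayes,
Gaussian fluctuations of connectivities in the subcritical regime of
percolation,
\emph{Probab. Theory Related Fields} \textbf{88} (1991), 269--341.

\bibitem{CI}
M.~Campanino and D.~Ioffe,
Ornstein--Zernike theory for the Bernoulli bond percolation on $\Z^d$,
\emph{Ann. Probab.} \textbf{30} (2002), 652--682.

\bibitem{CZ}
R.~Cerf and W.~Zhou,
A new look at the interfaces in percolation,
arXiv:1806.08576.

\bibitem{Chen}
Y.~Chen, with an appendix by Y.~Peres,
Mixing time under monotone censoring,
arXiv:2609.16515.

\bibitem{DM}
J.~Ding and E.~Mossel,
Mixing under monotone censoring,
\emph{Electron. Commun. Probab.} \textbf{19} (2014), arXiv:1311.5945.

\bibitem{FFP}
Y.~Fei and R.~Ferreira Pinto Jr.,
On the spectral expansion of monotone subsets of the hypercube,
\emph{Proceedings of APPROX/RANDOM}, 2025.

\bibitem{FFG}
W.~Feng, Y.~Fu, and H.~Guo,
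Approximating two-terminal network reliability,
arXiv:2608.02523.

\bibitem{GG}
S.~Ganguly and R.~Gheissari,
Polynomial mixing for 2D Ising with plus boundary conditions,
arXiv:2611.31180.

\bibitem{deGennes}
P.-G.~de Gennes,
Reptation of a polymer chain in the presence of fixed obstacles,
\emph{J. Chem. Phys.} \textbf{55} (1971), 572--579.

\bibitem{Grimmett}
G.~Grimmett,
\emph{Percolation}, second edition, Springer, 1999.

\bibitem{HH}
M.~Heydenreich and R.~van der Hofstad,
Random graph asymptotics on high-dimensional tori,
\emph{Comm. Math. Phys.} \textbf{270} (2007), 335--358.

\bibitem{LP}
D.~A.~Levin and Y.~Peres,
\emph{Markov Chains and Mixing Times}, second edition,
American Mathematical Society, 2017.

\bibitem{Sinclair}
A.~Sinclair,
Improved bounds for mixing rates of Markov chains and multicommodity
flow,
\emph{Combin. Probab. Comput.} \textbf{1} (1992), 351--370.

\bibitem{WM}
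F.~T.~Wall and F.~Mandel,
Macromolecular dimensions obtained by an efficient Monte Carlo method
without sample attrition,
\emph{J. Chem. Phys.} \textbf{63} (1975), 4592--4595.

\end{thebibliography}

\end{document}
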